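\documentclass[12pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\pp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\bD}{\overline D}
\newcommand{\re}{\mathrm{re}}
\newcommand{\im}{\mathrm{im}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
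\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title{ON THE AUTOMORPHISM GROUP OF A KAC--MOODY SCHUBERT VARIETY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex symmetrizable Kac--Moody group whose Cartan matrix satisfies $a_{ij}=-1\Leftrightarrow a_{ji}=-1$; every symmetric matrix qualifies. Let $X$ be any Schubert variety in any flag variety $G/P$. We prove that every element of $\Aut^0(X)$ extends to an automorphism of $G/P$, we find a Levi subgroup of $\Aut^0(X)$, and we give a closed formula for the character of its Lie algebra. The extension theorem fails for every other symmetrizable matrix. In the affine types $A$, $D$, $E$, the group is generated by the stabiliser of $X$ and the changes of the loop coordinate. The main step is the vanishing of the higher cohomology of the tangent bundle of $G/B$ on every Schubert variety.
\end{abstract}
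\maketitle

\section{Introduction}

The identity component $A_X=\Aut^0(X)$ of the automorphism group of a complex projective variety $X$ is an algebraic group. Its Lie algebra $\fa_X$ is the space of vector fields on $X$. If $X$ is a Schubert variety in a flag variety of $G$, its stabiliser $P_X\subset G$ gives a homomorphism $\phi_X:P_X\to A_X$.

Kannan \cite[Theorem 4.2]{Kan} proved that $\phi_X$ is surjective when $G$ is a simple algebraic group of type $A$, $D$ or $E$ and $X\subset G/B$ is smooth. Nayek, Parameswaran and Saha \cite{NPS} observed that his proof also applies to singular $X$. Kannan and Saha \cite{KS1,KS2} studied which parabolic subgroups occur as $A_X$, and the case $X=G/P$ is due to Demazure \cite{Dem}. These results concern groups of finite type. For Kac--Moody groups, Richmond and Slofstra \cite{RS} classified the Schubert varieties in $G/B$ up to isomorphism.

In this paper we extend Kannan's theorem to Kac--Moody groups, for all Schubert varieties in all flag varieties. Let $G$ be attached to an indecomposable symmetrizable generalised Cartan matrix $(a_{ij})$. We call $G$ \emph{balanced} if
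\[
a_{ij}=-1\iff a_{ji}=-1\qquad\text{for all }i,j.
\]
This holds for every symmetric matrix. In finite type it means that $G$ is simply laced.

For $w$ in the Weyl group, let $\Phi(w)$ be the set of positive real roots $\beta$ such that $x^{-1}\beta<0$ for some $x\le w$. Let $\Delta_j f=(f-e^{\alpha_j}s_jf)/(1-e^{\alpha_j})$ be the Demazure operator. The remaining notation is fixed in section 2.

\begin{theorem}[see Theorem \ref{main}]
Let $G$ be balanced. Let $w=s_{i_1}\cdots s_{i_r}$ be a reduced expression of $w\in W^P$, let $X=X_P(w)$, and let $J=\{j: s_j\le w,\ s_jX=X\}$.
\begin{enumerate}
\item Every element of $A_X$ extends to an automorphism of the ind-variety $G/P$.
\item The set $J$ is of finite type, and $\phi_X(L_J)$ is a Levi subgroup of $A_X$. All weights of the cokernel of $d\phi_X$ are positive imaginary roots.
\item We have
\[
\ch\fa_X=\sum_{k=1}^r\Delta_{i_1}\cdots\Delta_{i_{k-1}}\bigl(1+e^{\alpha_{i_k}}\bigr)+\sum_{\beta\in R_J^+}e^{-\beta}.
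\]
\end{enumerate}
\end{theorem}

In finite type there are no imaginary roots, so (2) contains Kannan's surjectivity theorem. In affine type we can identify the additional automorphisms.

\begin{theorem}[see Theorem \ref{affine} and Corollary \ref{grass}]
Let $G$ be of type $A_n^{(1)}$, $D_n^{(1)}$ or $E_n^{(1)}$, with null root $\delta$, and let $X$ be as above. Then $A_X$ is generated by the images of $P_X$ and $\Aut\C[[t]]$. The map $\phi_X$ is surjective if and only if $\alpha_j+\delta\notin\Phi(w)$ for some $j$.

If $H$ is a simple adjoint group of type $A$, $D$ or $E$ with highest root $\theta$, and $\lambda\neq0$ is a dominant coweight, then the Schubert variety $\Gr_{\le\lambda}$ in the affine Grassmannian of $H$ satisfies
\[
\Aut^0(\Gr_{\le\lambda})\cong H(\C[t]/t^m)\rtimes\Aut(\C[t]/t^m),\qquad m=\langle\theta,\lambda\rangle .
\]
\end{theorem}

Vector fields in the loop coordinate appear in a similar role in the work of Feigin and Frenkel \cite{FF}, as infinitesimal symmetries of the big cell of an affine flag manifold.

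The next result shows that the balanced groups are exactly those for which the extension theorem holds.

\begin{theorem}[see Theorem \ref{converse} and Corollary \ref{ade}]
If $G$ is not balanced, there is a Schubert threefold $X\subset G/B$ and an element of $A_X$ which does not extend to $G/B$. For arbitrary $G$, the maps $\phi_X$ are surjective for all Schubert varieties $X\subset G/B$ if and only if $G$ is of finite type $A$, $D$ or $E$.
\end{theorem}

We do not determine $A_X$ when $G$ is not balanced. In the balanced case everything rests on the following extension of \cite[Theorem 4.1(1)]{Kan}.

\begin{theorem}[see Theorem \ref{vanish}]
If $G$ is balanced, then $H^k(X(w),\cL(\g/\bb))=0$ for all $w\in W$ and $k\ge1$.
\end{theorem}

The proof in \cite{Kan} uses that root strings are short. Adapted to our setting, it controls only the weight spaces of real roots (Lemma \ref{real}). To reach the imaginary roots, we attach to each positive real root $\beta$ a complex $Q(\beta)$ of $B$-modules, and we show that the cohomology in question is built from these complexes. The difficulty is to prove that $Q(\beta)$ is concentrated in degree zero. The Kawamata--Viehweg theorem reduces this to a statement about lattice points in string cones, which we prove using a Schubert cell of the Langlands dual group.

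Section 2 contains preliminaries and section 3 treats the string cones. The modules $Q(\beta)$ are constructed in section 4. The main results are proved in section 5, made explicit for affine groups in section 6, and shown to be sharp in section 7.

\section{Notation and Preliminaries}

We refer to \cite{Kac,Ku} for Kac--Moody algebras and groups. Let $\g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$ be the Kac--Moody algebra, with generators $e_j,f_j$, simple roots $\alpha_j$, Cartan matrix $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$ and Weyl group $W$. Let $\omega_j$ be fundamental weights and put $\rho=\sum\omega_j$. We write $R=R_\re\sqcup R_\im$ for the roots, and $R^\pm$ for the positive and negative ones. A root $\beta$ is real if and only if $(\beta,\beta)>0$. Put
\[
\Lambda=R^+_\im\cup\{0\}.
\]
Let $T\subset B\subset G$ be the standard torus and Borel subgroup. The roots of $\bb=\mathfrak h\oplus\mathfrak n$ are positive, which is opposite to the convention of \cite{Kan}. For a set $J$ of nodes, $R_J$ and $L_J$ are the corresponding root system and Levi subgroup. The minimal parabolic subgroups are denoted by $P_j$.

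Let $P\supset B$ be any standard parabolic subgroup, $\pp\subset\g$ the corresponding subalgebra, and $W^P$ the set of minimal coset representatives. Put $X_P(w)=\overline{BwP/P}$ and $X(w)=X_B(w)$. The boundary $\partial X$ is the reduced complement of the open cell. A rational $B$-module $M$, that is, a union of finite dimensional algebraic ones, defines a homogeneous bundle $\cL(M)$ on $X(w)$. We write $H^k(w,M)$ for its cohomology, and we put $\cO(\lambda)=\cL(\C_{-\lambda})$. For dominant $\lambda$, let $V_w(\lambda)=U(\mathfrak n)v_{w\lambda}\subset V(\lambda)$ be the Demazure module. If $P$ is the stabiliser of $\C v_\lambda$, then $X_P(w)$ is embedded in $\PP(V_w(\lambda))$ by a complete linear system, and as a set it equals $G/P\cap\PP(V_w(\lambda))$.

For a reduced expression $w=s_{i_1}\cdots s_{i_r}$, let $\varphi:Z\to X(w)$ be the Bott--Samelson resolution. The divisor $\partial Z=\varphi^{-1}(\partial X(w))_{\mathrm{red}}$ has simple normal crossings, and its $r$ components meet in the base point $o$. By \cite[Chapter VIII]{Ku}, Schubert varieties are normal and Cohen--Macaulay with rational singularities, and
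\begin{equation}\label{canonical}
\omega_Z\cong\cO_Z(-\partial Z)\otimes\cO(-\rho).
\end{equation}
Hence $R\varphi_*\cO_Z(-\partial Z)=\cI_{\partial X(w)}$, by the Grauert--Riemenschneider theorem.

On the bounded derived category of rational $B$-modules, define
\[
D_jM=R\Gamma(P_j/B,\cL(M)),\qquad \bD_jM=R\Gamma(P_j/B,\cL(M)(-o)).
\]
There is a distinguished triangle $\bD_jM\to D_jM\to M$, and $\bD_j$ kills $P_j$-modules. The Leray spectral sequence on $Z$ gives
\begin{align*}
D_wM&:=D_{i_1}\cdots D_{i_r}M=R\Gamma(X(w),\cL(M)),\\
\bD_wM&:=\bD_{i_1}\cdots\bD_{i_r}M=R\Gamma(X(w),\cL(M)\otimes\cI_{\partial X(w)}).
\end{align*}
If $\langle\mu,\alpha_j^\vee\rangle\le0$, then $D_j\C_\mu$ lies in degree $0$ and has the weights $\mu,\mu+\alpha_j,\dots,s_j\mu$. Otherwise it lies in degree $1$, and its weights are the elements of $\mu+\Z\alpha_j$ strictly between $\mu$ and $s_j\mu$. So $D_j$ acts on Euler characteristics by $\Delta_j$. Moreover, $D_j$ and $\bD_j$ preserve the property that all weights of the cohomology lie in a given one of the sets
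\[
R\cup\{0\},\qquad R^+\cup\{0\},\qquad R_\im\cup\{0\},\qquad\Lambda .
\]
If $M$ has weights in $R\cup\{0\}$, we write $M_{\ge0}$ for the submodule formed by the weights in $R^+\cup\{0\}$.

\begin{lemma}\label{embed}
For $X=X_P(w)$ there is a natural injection of $B$-modules $\fa_X\to H^0(w,\g/\pp)$.
\end{lemma}
\begin{proof}
Embed $X$ in $\PP(V(\lambda))$. A vector field on $X$ pulls back to a section of $\cL(M)$ on $X(w)$, where $M=\Hom(\C v_\lambda,V(\lambda)/\C v_\lambda)$. The action on $v_\lambda$ embeds $\g/\pp$ in $M$. Over the open cell the section lies in $\cL(\g/\pp)$. Its image in $\cL(M/(\g/\pp))$ therefore vanishes on a dense open set, and so it vanishes.
\end{proof}

In the same way, $\varphi$ has a differential $T_Z\to\cL(\g/\bb)$. Put
\[
\cT_w=R\Gamma(Z,T_Z(-\log\partial Z)),\qquad \bb_w=H^0(\cT_w),\qquad Q_j=\bD_j\C_{-\alpha_j}.
\]
Thus $Q_j$ is the module of vector fields on $\PP^1$ vanishing at $o$. Its weights are $0$ and $\alpha_j$.

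\begin{lemma}\label{log}
\begin{enumerate}
\item For $j=i_1$ there is a distinguished triangle $D_j\cT_{s_jw}\to\cT_w\to Q_j$.
\item We have $\bb_w=H^0(w,\g/\bb)_{\ge0}$, and this is the space of sections vanishing at the base point. For $k\ge1$ we have $H^k(\cT_w)=H^k(w,\g/\bb)$, and the weights of this module lie in $R^+\cup\{0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $Z=P_j\times^BZ'$, with projection $p:Z\to\PP^1$ and section $C=P_j\times^B\{o\}$. The differential of $\varphi$ maps the first of the following exact sequences to the second:
\begin{gather*}
0\to P_j\times^BT_{Z'}(-\log\partial Z')\to T_Z(-\log\partial Z)\to p^*T_{\PP^1}(-o)\to0,\\
0\to\cL(\g/\bb)\otimes\cI_C\to\cL(\g/\bb)\otimes\cI_o\to\cL(\g/\bb)|_C(-o)\to0.
\end{gather*}
The first sequence gives (1). By induction, all weights of $\cT_w$ then lie in $R^+\cup\{0\}$.

We claim that the middle map is an isomorphism on cohomology. This holds for the left map by induction on $r$. The right map induces $\bD_j(\pp_j/\bb)\to\bD_j(\g/\bb)$, whose cone is $\bD_j(\g/\pp_j)=0$. This proves the claim. Finally, evaluation $H^0(w,\g/\bb)\to\g/\bb$ is surjective because of the sections given by $\g$, and $\g/\bb$ has only negative weights. This gives (2).
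\end{proof}

The balanced condition enters through the next lemma. The relation between this condition and root strings is due to Morita \cite{Mo}; we include a proof.

\begin{lemma}\label{strings}
Let $G$ be balanced and $\mu\in R$. Every element of $\mu+\Z\alpha_j$ strictly between $\mu$ and $s_j\mu$ lies in $R_\im\cup\{0\}$.
\end{lemma}
\begin{proof}
We first show that real roots $\beta,\gamma$ with $\langle\beta,\gamma^\vee\rangle=\pm1$ have the same length. We may assume that $\gamma=\alpha_i$, $\beta>0$ and $\langle\beta,\alpha_i^\vee\rangle=-1$. We use induction on the height of $\beta$. For simple $\beta$ the assertion is the hypothesis. Otherwise choose $k$ with $c_1=\langle\beta,\alpha_k^\vee\rangle>0$.

If $a_{ik}=0$, apply the induction to $(s_k\beta,\alpha_i)$. If $a_{ik}=a_{ki}=-1$, then $\langle s_k\beta,\alpha_i^\vee\rangle\ge0$. In this case either $s_k\beta=\alpha_i$, or the induction applies to $(s_is_k\beta,\alpha_k)$.

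The remaining case $a_{ik},a_{ki}\le-2$ cannot occur. Indeed, apply $s_k,s_i,s_k,\dots$ successively to $\beta_1=\beta$, obtaining $\beta_2,\beta_3,\dots$. Let $c_n$ be the pairing of $\beta_n$ with the coroot used at step $n$. Its pairing with the other coroot is $-c_{n-1}$, where $c_0=1$. Inductively $c_{n+1}\ge2c_n-c_{n-1}$, so the differences $c_n-c_{n-1}$ are nonnegative and nondecreasing. The heights of the $\beta_n$ therefore decrease, and some $\beta_n$ is the simple root used at step $n$. Then $c_n=2\le c_{n-1}$. This forces $c_n=c_0=1$, a contradiction.

Now let $\nu$ be as in the statement. It lies in $R\cup\{0\}$, and $(\nu,\nu)<(\mu,\mu)$. So we may assume that $\mu$ is real, $\langle\mu,\alpha_j^\vee\rangle=-m\le-2$, and $\nu=\mu+k\alpha_j$ with $0<k<m$. By the first part, $n=-\langle\alpha_j,\mu^\vee\rangle\ge2$. Hence
\[
(\nu,\nu)=(\alpha_j,\alpha_j)\bigl(m/n-k(m-k)\bigr)\le0.\qedhere
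\]
\end{proof}

We also need the following part of Littelmann's standard monomial theory \cite{Li}. For dominant $\lambda$, the graded dual $V(\lambda)^*$ has a basis of path vectors $p_\pi$, with initial directions $\iota(\pi)\in W/W_\lambda$. The section $p_\pi$ vanishes on $X(x)$ unless $\iota(\pi)\le xW_\lambda$. For regular dominant $\lambda'$, each standard monomial $p_\pi p_{\pi'}$ of shape $(\lambda,\lambda')$ has an element $\iota(\pi,\pi')\in W$ lifting $\iota(\pi)$, namely the first term of its minimal defining chain. The standard monomials with $\iota(\pi,\pi')\le x$ form a basis of $H^0(X(x),\cO(\lambda+\lambda'))$.

\begin{lemma}\label{gg}
If $w=us_i>u$, then the sheaf $\cI_{X(u)}\otimes\cO(\omega_i)$ on $X(w)$ is globally generated.
\end{lemma}
\begin{proof}
Take $\lambda=\omega_i$ above. If $x\le w$ and $xW_{\omega_i}\le uW_{\omega_i}$, then $x\le u$, by Deodhar's criterion \cite[Theorem 2.6.1]{BB} for the subgroups $W_{\omega_i}$ and $\{1,s_i\}$. So if $\iota(\pi,\pi')$ is below $w$ but not below $u$, then $p_\pi$ vanishes on $X(u)$. Consequently the multiplication map
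\[
H^0(\cI_{X(u)}\otimes\cO(\omega_i))\otimes H^0(\cO(\lambda'))\to H^0(\cI_{X(u)}\otimes\cO(\omega_i+\lambda'))
\]
is surjective. Now take $\lambda'$ sufficiently ample.
\end{proof}

\section{String cones and the ideal of the boundary}

Fix a reduced expression $w=s_{i_1}\cdots s_{i_r}$. Let $S_w$ be the coordinate ring of the affine open subset of $X(w)$ on which the $v_\rho$-coordinate is nonzero. The map
\[
(t_1,\dots,t_r)\mapsto\exp(t_1f_{i_1})\cdots\exp(t_rf_{i_r})B
\]
lifts to a chart of $Z$ in which $\partial Z=\{t_1\cdots t_r=0\}$. It identifies $S_w$ with a graded subring of $\C[t_1,\dots,t_r]$, which is a quotient of the graded dual $U(\mathfrak n^-)^*$. The ideal of the boundary is $I_w=S_w\cap(t_1\cdots t_r)$. The \emph{leading exponent} of a polynomial is its lexicographically largest exponent.

We recall some results of Kashiwara \cite{K1,K2}; for the interpretation by leading exponents see \cite{Kav}. The space $U(\mathfrak n^-)^*$ has the dual global basis $\{g_b\}$, indexed by the crystal $\mathcal B(\infty)$ with highest element $b_0$. The Demazure crystal
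\[
\mathcal B_w=\{\tilde f_{i_1}^{c_1}\cdots\tilde f_{i_r}^{c_r}b_0: c_k\ge0\}
\]
depends only on $w$. The $g_b$ with $b\in\mathcal B_w$ give a basis of $S_w$, and the others map to zero. For $b\in\mathcal B_w$, the leading exponent of $g_b$ is the string $n(b)$, defined by $n_k=\varepsilon_{i_k}(\tilde e_{i_{k-1}}^{n_{k-1}}\cdots\tilde e_{i_1}^{n_1}b)$, and it determines $b$. Thus the set of leading exponents of $S_w$ is $\Sigma_w=n(\mathcal B_w)$, and that of $I_w$ is $\Sigma_w\setminus\bigcup_{x<w}n(\mathcal B_x)$.

For $n\in\Z^r$ and $j\in\{i_1,\dots,i_r\}$, put
\[
\sigma_k(n)=n_k+\sum_{l>k}a_{i_ki_l}n_l,\qquad \sigma^{j}(n)=\max_{i_k=j}\sigma_k(n).
\]
Let $F_j$ add $1$ to $n_k$ for the smallest $k$ attaining this maximum, and let $E_j$ subtract $1$ for the largest such $k$. These maps are mutually inverse, and $\sigma^j(F_jn)=\sigma^j(n)+1$. By the Kashiwara embedding \cite[\S2.4]{NZ}, $\Sigma_w$ is the smallest set which contains $0$ and is closed under the moves $n\mapsto F_jn$ with $\sigma^j(n)\ge0$.

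Let $G^\vee$ be the Kac--Moody group of the transposed matrix, with Borel subgroup $B^\vee$. In its $j$-th $SL_2$, put
\[
x_j(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\quad \dot s_j=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad m_j(z)=\begin{pmatrix}z&0\\1&z^{-1}\end{pmatrix}=x_j(z)\,\dot s_j\,x_j(z^{-1}).
\]
The cell $C_w=B^\vee w^{-1}B^\vee/B^\vee$ is an affine space, with coordinates
\[
(\xi_1,\dots,\xi_r)\mapsto x_{i_r}(\xi_r)\dot s_{i_r}\cdots x_{i_1}(\xi_1)\dot s_{i_1}B^\vee .
\]
Define $\psi_w:(\C^*)^r\to C_w$ by $\psi_w(z)=m_{i_r}(z_r)\cdots m_{i_1}(z_1)B^\vee$. Moving the factors $x_{i_l}(z_l^{-1})$ to the right shows that
\begin{equation}\label{triangular}
\xi_k(\psi_w(z))=z_k+(\text{a Laurent polynomial in }z_{k+1},\dots,z_r).
\end{equation}
The map $\psi_w$ is equivariant for the torus of $G^\vee$, where $z_k$ and $\xi_k$ have the same nonzero weight. So \eqref{triangular} has no constant term.

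Let $\mathsf C_w\subset\mathbb R^r$ be the cone of all $n$ that pair nonnegatively with every exponent occurring in the Laurent polynomials \eqref{triangular}. It is contained in $\mathbb R^r_{\ge0}$. A \emph{positive arc over} $n\in\Z^r$ is a point $z\in\mathbb R((\varpi))^r$ such that each $z_k$ has valuation $n_k$ and positive leading coefficient. By taking general leading coefficients we see that:
\begin{itemize}
\item $n\in\mathsf C_w$ if and only if $\psi_w(z)$ has coordinates in $\C[[\varpi]]$ for every positive arc $z$ over $n$;
\item $n$ is interior to $\mathsf C_w$ if and only if these coordinates always lie in $\varpi\C[[\varpi]]$.
\end{itemize}

In finite type, the next lemma is a form of the description of string cones in \cite{BZ,BK}. Our proof combines the geometric crystals of Berenstein--Kazhdan and Nakashima \cite{BK,Na} with the induction of \cite[Theorem 3.1]{NZ}.

\begin{lemma}\label{cone}
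We have $\Sigma_w=\mathsf C_w\cap\Z^r$.
\end{lemma}
\begin{proof}
We have the relations
\[
x_j(s)m_j(z)=m_j(z+s)\,x_j\Bigl(\frac{s}{z(z+s)}\Bigr),\qquad x_j(s)m_k(z)=m_k(z)\,x_j(z^{-a_{jk}}s)\quad(k\ne j).
\]
Put $\tau_k=z_k^{-1}\prod_{l>k}z_l^{-a_{i_ki_l}}$ and $\tau=\sum_{i_l=j}\tau_l$. Write $\tau_{\ge k}$, $\tau_{<k}$, and so on, for the partial sums of $\tau$. Let $s=(c-1)/\tau$. The relations give $x_j(s)\psi_w(z)=\psi_w(z')$, where $z'_k=z_k$ if $i_k\ne j$, and
\[
z'_k=z_k\,\frac{1+s\tau_{\ge k}}{1+s\tau_{>k}}=z_k\,\frac{c\,\tau_{\ge k}+\tau_{<k}}{c\,\tau_{>k}+\tau_{\le k}}\qquad\text{if }i_k=j.
\]
Let $z$ be a positive arc over $n$, so that $\tau_k$ has valuation $-\sigma_k(n)$. For $c=\varpi$, the point $z'$ is a positive arc over $F_jn$, and $s$ has valuation $\sigma^j(n)$. For $c=\varpi^{-1}$, it is a positive arc over $E_jn$, and $s$ has valuation $\sigma^j(n)-1$. The group $x_j(\C[[\varpi]])$ preserves $C_w(\C[[\varpi]])$. Hence, whenever $\sigma^j(n)\ge0$, we have $n\in\mathsf C_w$ if and only if $F_jn\in\mathsf C_w$.

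This gives $\Sigma_w\subset\mathsf C_w$. Conversely, let $0\ne n\in\mathsf C_w\cap\Z^r$, let $n_k$ be its last nonzero entry, and put $j=i_k$. Then $\sigma^j(n)\ge n_k\ge1$, so $\sigma^j(E_jn)\ge0$ and $E_jn\in\mathsf C_w$. By induction on $\sum n_l$ we have $E_jn\in\Sigma_w$, and so $n\in\Sigma_w$.
\end{proof}

\begin{lemma}\label{interior}
The leading exponents of $I_w$ are the interior lattice points of $\mathsf C_w$.
\end{lemma}
\begin{proof}
Let $n$ be an interior lattice point, and let $n^0$ be any leading exponent of $I_w$. For large $N$ we have $Nn-n^0\in\Sigma_w$, so $Nn$ is a leading exponent of $I_w$. By \cite{K3} there is a self-map of $\mathcal B(\infty)$ which fixes $b_0$, multiplies each $\varepsilon_j$ by $N$, and intertwines $\tilde f_j$ with $\tilde f_j^N$. It preserves each $\mathcal B_x$ and multiplies strings by $N$. So $n$ cannot lie in $n(\mathcal B_x)$ for any $x<w$. Thus $n$ is a leading exponent of $I_w$.

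It remains to compare Hilbert series. By \eqref{canonical}, $\omega_Z(\partial Z)$ is trivial over $\operatorname{Spec}S_w$. Units on the chart $\C^r$ are constant, so $\bigwedge_k dt_k/t_k$ is a generator. This form has degree zero, and $\varphi_*\omega_Z=\omega_{X(w)}$. Hence $I_w$ is the graded canonical module of the Cohen--Macaulay ring $S_w$. If $h(q)$ is the Hilbert series of $S_w$, that of $I_w$ is therefore $(-1)^rh(q^{-1})$ \cite{St}. By Lemma \ref{cone}, $h(q)$ counts the lattice points of $\mathsf C_w$, which thus has dimension $r$. By Stanley's reciprocity theorem, $(-1)^rh(q^{-1})$ counts its interior lattice points.
\end{proof}

Call a word $(i_1,\dots,i_r)$ \emph{ascending} if the roots $\beta_k=s_{i_k}\cdots s_{i_{r-1}}\alpha_{i_r}$ satisfy $\langle\beta_k,\alpha_{i_k}^\vee\rangle>0$ for all $k$. By induction on the height, every positive real root is $\beta_1$ for some ascending word.

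Ascending words are reduced. Indeed, suppose that $(i_2,\dots,i_r)$ is reduced and the whole word is not. Then $\alpha_{i_1}=s_{i_2}\cdots s_{i_{k-1}}\alpha_{i_k}$ for some $k\ge2$. This gives $\langle\beta_2,\alpha_{i_1}^\vee\rangle=\langle\beta_k,\alpha_{i_k}^\vee\rangle>0$, whereas $\langle\beta_2,\alpha_{i_1}^\vee\rangle=-\langle\beta_1,\alpha_{i_1}^\vee\rangle<0$.

\begin{proposition}\label{surj}
Let $G$ be balanced and let $(i_1,\dots,i_r)$ be ascending, with $r\ge2$. Put $i=i_r$ and $u=ws_i$. Then every element of $I_u$ has the form $\partial g/\partial t_r|_{t_r=0}$ with $g\in I_w$.
\end{proposition}
\begin{proof}
The operator $\partial/\partial t_r$ is induced by right multiplication by $f_i$ on $U(\mathfrak n^-)$. So $g\mapsto\partial g/\partial t_r|_{t_r=0}$ maps $S_w$ to $S_u$ and $I_w$ to $I_u$. It sends a polynomial with leading exponent $(n,1)$ to one with leading exponent $n$. By Lemma \ref{interior}, it suffices to show that $(n,1)$ is interior to $\mathsf C_w$ for every interior lattice point $n$ of $\mathsf C_u$.

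The weights of the affine space $C_u$ are the real coroots $\gamma_k^\vee=s_{i_{r-1}}\cdots s_{i_{k+1}}\alpha_{i_k}^\vee$, for $k<r$. They satisfy
\[
\langle\alpha_i,\gamma_k^\vee\rangle=\langle\beta_{k+1},\alpha_{i_k}^\vee\rangle<0 .
\]
In particular none of them is $\alpha_i^\vee$. Also, no two of them differ by $\alpha_i^\vee$. For if $\gamma_l^\vee=\gamma_k^\vee+\alpha_i^\vee$, then $\langle\alpha_i,\gamma_k^\vee\rangle\le-3$, and $\gamma_l^\vee$ lies strictly between $\gamma_k^\vee$ and $s_i\gamma_k^\vee$. This contradicts Lemma \ref{strings} for the balanced group $G^\vee$.

Let $\eta$ be the locally nilpotent derivation of $\C[C_u]$ which generates the action of $x_i(s)$, and let $\mathfrak m$ be the ideal of the origin. The two facts just proved show that $\eta(\xi_k)$ has no constant term and no linear term. Hence $\eta^d(\xi_k)\in\mathfrak m^{d+1}$ for all $d$.

Now let $(z,z_r)$ be a positive arc over $(n,1)$. We have
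\[
\psi_w(z,z_r)=x_i(z_r)\dot s_i\cdot x_i(z_r^{-1})\psi_u(z).
\]
The last coordinate of this point is $z_r$. For $k<r$, its $k$-th coordinate is
\[
\sum_{d\ge0}\frac{z_r^{-d}}{d!}\,\eta^d(\xi_k)(\psi_u(z)).
\]
Since $\psi_u(z)\equiv0$ modulo $\varpi$, each term has valuation at least $-d+(d+1)=1$. So $(n,1)$ is interior.
\end{proof}

\section{Cohomology modules in the balanced case}

In this section and the next, $G$ is balanced.

\begin{lemma}\label{kv}
Let $w=us_i>u\ne1$ and $X=X(w)$. Let $\mathcal F\subset\cI_{\partial X}$ be the subsheaf of functions vanishing to order at least two along $X(u)$. Then $H^k(X,\mathcal F)=0$ for $k\ge2$.
\end{lemma}
\begin{proof}
The projection $\pi:X\to X_{P_i}(u)$ is a $\PP^1$-bundle, and $X(u)$ is a rational section of it. Put $\rho'=\rho-\omega_i$. Then $\cO(\rho')$ is the pullback of an ample bundle.

Let $\mathcal J_1=\cI_{X(u)}$, and let $\mathcal J_2$ be the reflexive ideal $\cO_X(-2X(u))$. By Lemma \ref{gg}, $\mathcal J_1\otimes\cO(\omega_i)$ is globally generated. The reflexive sheaf $\mathcal J_2\otimes\cO(2\omega_i)$ has rank one and degree zero on the general fibre of $\pi$, so it is a pullback from the base. Hence $\mathcal J_2\otimes\cO(2\omega_i+n\rho')$ is globally generated for some $n\ge2$.

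Choose a log resolution $Y\to Z$ which is an isomorphism outside $\partial Z$ and makes the ideals $\mathcal J_a\cO_Y=\cO_Y(-\Theta_a)$ invertible. Let $f:Y\to X$ be the composite map, and let $E$ be the reduced preimage of $\partial X$. For a rational number $0<\epsilon<2/n$, put $\Theta=(1-\epsilon)\Theta_1+\frac\epsilon2\Theta_2$. Writing weights for the corresponding divisor classes on $Y$, we have
\[
N:=\rho-\Theta=(1-\epsilon)(\omega_i-\Theta_1)+\tfrac\epsilon2(2\omega_i+n\rho'-\Theta_2)+(1-\tfrac{\epsilon n}2)\rho'.
\]
All three summands are nef. Because of the last one, $N$ is big on a general very ample divisor $H\subset Y$. Apply the Kawamata--Viehweg theorem \cite[\S9.1]{La} to $N+H$ on $Y$ and to $N|_H$ on $H$. The restriction sequence gives $H^k(Y,K_Y+\lceil N\rceil)=0$ for $k\ge2$. The relative form of the theorem gives $R^kf_*\cO_Y(K_Y+\lceil N\rceil)=0$ for $k\ge1$.

It remains to show that $f_*\cO_Y(K_Y+\lceil N\rceil)=\mathcal F$. The pair $(Z,\partial Z)$ is log canonical, so \eqref{canonical} gives
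\[
K_Y+\lceil N\rceil\sim E'-E-\lfloor\Theta\rfloor
\]
with $E'$ effective and exceptional. The strict transform of $X(u)$ has coefficient $1$ in $\Theta$. So the direct image is contained in $\mathcal F$.

Conversely, let $g$ be a local section of $\mathcal F$, and let $d$ be its order along a component of $E$. Then $d\ge1$. Since $g$ lies in both $\mathcal J_1$ and $\mathcal J_2$, the coefficient of this component in $\Theta$ is at most $(1-\epsilon/2)d<d$. Its coefficient in $E+\lfloor\Theta\rfloor$ is therefore at most $d$. So $g$ lies in the direct image.
\end{proof}

For each $\beta\in R^+_\re$ choose an ascending word with $\beta_1=\beta$, and put
\[
Q(\beta)=\bD_{i_1}\cdots\bD_{i_{r-1}}Q_{i_r}.
\]
For $\beta\in R^-$ put $Q(\beta)=\C_\beta$. These objects are modelled on van der Kallen's relative Schubert modules \cite{vdK}.

\begin{proposition}\label{atom}
For $\beta\in R_\re^+$, the complex $Q(\beta)$ is concentrated in degree zero. The weight $\beta$ occurs in it once, and all its other weights lie in $\Lambda$.
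\end{proposition}
\begin{proof}
We may assume $r\ge2$. Define $w,u,i$ as in Proposition \ref{surj}. Since $\bD_u\C_0=0$, we have $Q(\beta)=\bD_u\C_{\alpha_i}$. The relative cotangent bundle of $\pi$ is $\cL(\C_{\alpha_i})$. Differentiating along the fibres of $\pi$ and restricting to $X(u)$ defines a $B$-equivariant $\cO$-linear map
\[
\cI_{\partial X(w)}\to\cL(\C_{\alpha_i})|_{X(u)}
\]
with kernel $\mathcal F$. Near the base point this is the map of Proposition \ref{surj}, so there its image is $\cI_{\partial X(u)}\otimes\cL(\C_{\alpha_i})$. The same holds everywhere, because every nonempty closed $B$-stable subset contains the base point.

The cohomology of $\cI_{\partial X(w)}$ is $\bD_w\C_0=0$. Hence $H^k(Q(\beta))=H^{k+1}(X(w),\mathcal F)$, which vanishes for $k\ge1$ by Lemma \ref{kv}.

The weights can now be read from the Euler characteristic. The module $\bD_{i_k}\C_{\beta_{k+1}}$ has the weights $\beta_{k+1}+\alpha_{i_k},\dots,\beta_k$. All but the last lie in $\Lambda$, by Lemma \ref{strings}. Since each $\bD_j$ preserves the property of having weights in $\Lambda$, the assertion follows by induction.
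\end{proof}

Let $\cD$ be the full subcategory of the bounded derived category formed by the complexes whose cohomology is finite dimensional with weights in $R\cup\{0\}$. Let $\cD_\Lambda$ consist of those with weights in $\Lambda$. Call $M\in\cD$ \emph{local} if $R\Hom_B(\C_\mu,M)=0$ for all $\mu\in\Lambda$. Equivalently, there is no nonzero morphism from an object of $\cD_\Lambda$ to $M$. The local objects form a triangulated subcategory.

\begin{lemma}\label{local}
Finite dimensional modules with weights in $R^-$ are local. The functors $D_j$ and $\bD_j$ preserve local objects. In particular, all $Q(\beta)$ and all $\cT_w$ are local.
\end{lemma}
\begin{proof}
The module $\C_\nu$ has an injective resolution all of whose weights are $\le\nu$. This gives the first assertion. Frobenius reciprocity and the tensor identity \cite[I.4.5, I.4.8]{Ja} give
\[
R\Gamma(B,\C_{-\mu}\otimes D_jM)=R\Gamma(P_j,D_j\C_{-\mu}\otimes D_jM)=R\Gamma(B,D_j\C_{-\mu}\otimes M).
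\]
That is, $R\Hom_B(\C_\mu,D_jM)=R\Hom_B((D_j\C_{-\mu})^*,M)$. For $\mu\in\Lambda$, the object $(D_j\C_{-\mu})^*$ lies in $\cD_\Lambda$. So $D_j$ preserves local objects, and hence so does $\bD_j$. The assertion about $\cT_w$ follows from Lemma \ref{log}(1).
\end{proof}

Let $\cW$ be the category of $B$-modules having a finite filtration with quotients $Q(\beta)$, where $\beta\in R^-\cup R^+_\re$.

\begin{proposition}\label{wide}
The category $\cW$ is closed under kernels, cokernels and extensions. It contains the cohomology modules of every local complex. No module in $\cW$ has a $B$-eigenvector with weight in $\Lambda$.
\end{proposition}
\begin{proof}
Modules in $\cW$ are local, which gives the last assertion. By Proposition \ref{atom}, the socle of $Q(\beta)$ is therefore $\C_\beta$, and $Q(\beta)/\C_\beta$ lies in $\cD_\Lambda$. Since $Q(\beta')$ is local,
\[
\Hom_B(Q(\beta),Q(\beta'))=\Hom_B(\C_\beta,Q(\beta')).
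\]
This is $\C$ if $\beta=\beta'$, and zero otherwise. The extension closure of such a family is closed under kernels and cokernels \cite[1.2]{Ri}. So the complexes with cohomology in $\cW$ form a triangulated subcategory $\cD_\cW$, whose objects are local.

Consider the objects $M\in\cD$ which fit into a distinguished triangle $M'\to M\to M''$ with $M'\in\cD_\Lambda$ and $M''\in\cD_\cW$. They include every $\C_\nu$ with $\nu\in R\cup\{0\}$: take $M''=0$ or $M''=Q(\nu)$. They are closed under shifts and cones. Indeed, a morphism $M_1\to M_2$ lifts to $M_1'\to M_2'$ because $\Hom(M_1',M_2'')=0$, and the $3\times3$ lemma applies. So every object of $\cD$ has such a triangle. If $M$ is local, then $M'$ is local and lies in $\cD_\Lambda$. Hence $M'=0$ and $M\cong M''$.
\end{proof}

The last lemma of this section adapts the argument of \cite[Lemma 6.2]{Kan}.

\begin{lemma}\label{real}
Let $V\subset\g$ be a $\bb$-submodule containing $\g_\beta$ for all but finitely many $\beta\in R^+$. Then the cokernel of the natural map $\g\to H^0(w,\g/V)$, and the modules $H^k(w,\g/V)$ for $k\ge1$, have weights in $R_\im\cup\{0\}$. A real root space $\g_\beta$ lies in the kernel of this map if and only if $\g_{x^{-1}\beta}\subset V$ for all $x\le w$.
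\end{lemma}
\begin{proof}
The hypothesis makes $\g/V$ a rational $B$-module. First let $w=s_j$. The cohomology can then be computed on the flag variety of the Levi subgroup $L_j$. As an $L_j$-module, $\g$ is the direct sum of its finite dimensional $\alpha_j$-strings, and $V$ decomposes accordingly. So $H^1(s_j,\g/V)=0$, and there is an exact sequence
\[
0\to V'\to\g\to H^0(s_j,\g/V)\to H^1(s_j,V)\to0,
\]
where $V'$ is the largest $L_j$-submodule of $V$. The weights of $H^1(s_j,V)$ lie in $R_\im\cup\{0\}$, by Lemma \ref{strings}. The kernel $V'$ again satisfies the hypothesis.

A real root $\beta$ is an end of its $\alpha_j$-string, by the same lemma. So $\g_\beta$ generates an irreducible $L_j$-module with extreme weights $\beta$ and $s_j\beta$. This module lies in $V$ if and only if $\g_\beta$ and $\g_{s_j\beta}$ do.

The general case follows by applying $D_{i_r},\dots,D_{i_1}$ in turn, since these functors preserve the property of having weights in $R_\im\cup\{0\}$.
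\end{proof}

\section{Main results in the balanced case}

\begin{theorem}\label{vanish}
Let $w=s_{i_1}\cdots s_{i_r}$ be a reduced expression of $w\in W$.
\begin{enumerate}
\item $H^k(X(w),\cL(\g/\bb))=H^k(Z,T_Z(-\log\partial Z))=0$ for $k\ge1$.
\item $\ch\bb_w=\sum_{k=1}^r\Delta_{i_1}\cdots\Delta_{i_{k-1}}(1+e^{\alpha_{i_k}})$.
\item An element of $\bb_w$ with weight in $\Lambda$ which is killed by all $e_j$ is zero.
\item The cokernel of $\bb\to\bb_w$ has weights in $R^+_\im$. The set of real weights of $\bb_w$ is $\Phi(w)$.
\item For $w\le w'$, the restriction map $\bb_{w'}\to\bb_w$ is surjective.
\item For every $P$, the map $\bb_w\to H^0(w,\g/\pp)_{\ge0}$ is surjective.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{local} and Proposition \ref{wide}, every $H^k(\cT_w)$ lies in $\cW$. This gives (3). For $k\ge1$, Lemmas \ref{log} and \ref{real} show that the weights of $H^k(\cT_w)$ lie in $\Lambda$, so this module is zero. This proves (1), and (2) then follows from Lemma \ref{log}(1).

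The assertions in (4) about real weights follow from Lemma \ref{real} with $V=\bb$. Let $\xi\in\bb_w$ have weight zero. Each $e_j\xi$ is a multiple of the image of $e_j$. The simple roots are linearly independent, so after subtracting the image of a suitable element of $\mathfrak h$ we have $e_j\xi=0$ for all $j$. Then $\xi=0$ by (3). This proves (4).

The cokernel in (5) lies in $\cW$, and it has weights in $\Lambda$ by (4). So it is zero.

For (6), consider the exact sequence
\[
H^0(w,\g/\bb)\to H^0(w,\g/\pp)\to H^1(w,\pp/\bb)\to0 .
\]
By Lemma \ref{real} with $V=\pp$, the first map is surjective in real weights. So $H^1(w,\pp/\bb)_{\ge0}$ has weights in $\Lambda$. On the other hand, $H^1(w,\pp/\bb)$ is the direct limit of the modules $H^1(w,N)$, where $N$ runs over the finite dimensional submodules of $\pp/\bb$. These lie in $\cW$, because $D_wN$ is local. Taking $B$-eigenvectors of a given weight commutes with direct limits. Hence $H^1(w,\pp/\bb)_{\ge0}$ has no $B$-eigenvector, and so it is zero.
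\end{proof}

Let $X=X_P(w)\subset\PP(V_w(\lambda))$. Since $H^1(X,\cO_X)=0$, the group $A_X$ fixes the class of $\cO(\lambda)$ and embeds in $PGL(V_w(\lambda))$. We regard an element of $\fa_X$ of nonzero weight as an endomorphism of $V_w(\lambda)$ of that weight. By Lemma \ref{embed}, the weights of $\fa_X$ lie in $R\cup\{0\}$.

\begin{lemma}\label{negative}
No negative imaginary root is a weight of $\fa_X$.
\end{lemma}
\begin{proof}
Let $\mathfrak s\subset\fa_X$ be the $B$-submodule of vector fields tangent to every Schubert subvariety of $X$. Let $\xi\in\fa_X$ have weight $\mu\in R^-_\im$. Then $\lambda-w^{-1}\mu>\lambda$, so $w\lambda-\mu$ is not a weight of $V(\lambda)$. Hence $\xi$ kills the linear form dual to $v_{w\lambda}$, whose zero set in $X$ is $\partial X$. So $\xi$ is tangent to each component of $\partial X$. By induction on the dimension, $\xi\in\mathfrak s$.

It now suffices to show that $\mathfrak s$ has no negative weight. Otherwise choose $0\ne\xi\in\mathfrak s$ of weight $-\beta$, where $\beta\in R^+$ has minimal height.

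Suppose that $\beta$ is real. Then $\xi$ comes from $\g_{-\beta}$, by Lemma \ref{real}. So the $SL_2$ attached to $\beta$ preserves every Schubert subvariety of $X$, and $s_\beta$ fixes every $T$-fixed point of $X$. Thus $\langle x\lambda,\beta^\vee\rangle=0$ for all $x\le w$. The weights of $V_w(\lambda)$ lie in the convex hull of these $x\lambda$. So this $SL_2$ acts trivially, a contradiction.

Suppose that $\beta$ is imaginary. Then $\alpha_j-\beta\notin R^+\cup\{0\}$, so $[e_j,\xi]=0$ for all $j$ by minimality. Also $\xi v_{w\lambda}=0$, because $w\lambda$ is the lowest weight of $V_w(\lambda)=U(\mathfrak n)v_{w\lambda}$. Hence $\xi=0$, again a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $w\in W^P$, $X=X_P(w)$ and $J=\{j:s_j\le w,\ s_jX=X\}$. Then $J$ is of finite type, and as a $T$-module
\begin{equation}\label{decomp}
\fa_X=\bb_w\oplus\bigoplus_{\beta\in R_J^+}\g_{-\beta}.
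\end{equation}
Moreover:
\begin{enumerate}
\item Every element of $A_X$ extends to an automorphism of the ind-variety $G/P$.
\item The group $\phi_X(L_J)$ is a Levi subgroup of $A_X$, and the cokernel of $d\phi_X$ has weights in $R^+_\im$.
\item For any reduced expression of $w$,
\[
\ch\fa_X=\sum_{k=1}^r\Delta_{i_1}\cdots\Delta_{i_{k-1}}(1+e^{\alpha_{i_k}})+\sum_{\beta\in R_J^+}e^{-\beta}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
We use Blanchard's lemma \cite[Proposition 4.2.1]{BSU}: an action of a connected algebraic group descends along a proper morphism $f$ with $f_*\cO=\cO$.

For $y\in W$, let $B_y$ be the identity component of the group of automorphisms of $X(y)$ which preserve every Schubert subvariety. It fixes the base point, so its Lie algebra is contained in $\bb_y$, by Lemmas \ref{embed} and \ref{log}. Conversely, $\bb_y$ is the Lie algebra of the connected automorphism group of the pair $(Z,\partial Z)$ attached to $y$. This group acts on $X(y)$. It preserves the Schubert subvarieties, since they are the images of the intersections of components of $\partial Z$. So $B_y$ has Lie algebra $\bb_y$. The action of $B_y$ descends to $X_P(y)$.

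The map $X(w)\to X$ is birational, so we obtain injections
\[
\bb_w\to\fa_X\to H^0(w,\g/\pp).
\]
By Theorem \ref{vanish}(6), $(\fa_X)_{\ge0}=\bb_w$.

Let $-\beta$ be a negative weight of $\fa_X$. By Lemmas \ref{negative} and \ref{real}, $\beta$ is real and the weight space is the image of $\g_{-\beta}$. Being tangent to $X$, the space $\g_{-\beta}$ preserves its linear span $V_w(\lambda)$. So $s_\beta$ preserves $V_w(\lambda)$ and lies in the standard parabolic subgroup $P_X$. Thus $s_jX=X$ for every $j$ in the support of $\beta$. Also $\beta$ is a difference of weights of $V_w(\lambda)$, so it involves only the $\alpha_j$ with $s_j\le w$. Hence $\beta\in R_J^+$.

Conversely, for $j\in J$ we have $\alpha_j\in\Phi(w)$, so $e_j$ acts nontrivially on $X$. The derived Kac--Moody algebra of each connected component of $J$ therefore acts nontrivially on the finite dimensional space $V_w(\lambda)$. So it is of finite type, hence simple, and it acts faithfully. This proves \eqref{decomp}. Part (3) and the second assertion of (2) now follow from Theorem \ref{vanish}.

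By \eqref{decomp}, the weight spaces for $R^+\setminus R_J$ span an ideal of $\fa_X$, and this ideal consists of nilpotent endomorphisms of $V_w(\lambda)$. The other weight spaces span the Lie algebra of the reductive group $\phi_X(L_J)$. This completes (2).

By \eqref{decomp}, $A_X$ is generated by $\phi_X(L_J)$ and the image of $B_w$. Elements of $L_J$ act on $G/P$. Let $g\in B_w$, and choose a sequence $w=y_0\le y_1\le\cdots$ which is cofinal in $W$. By Theorem \ref{vanish}(5), each restriction $B_{y_{n+1}}\to B_{y_n}$ is surjective. So $g$ extends to a compatible sequence of elements $g_n\in B_{y_n}$. Their actions on the varieties $X_P(y_n)$ define an automorphism of $G/P$. This proves (1).
\end{proof}

\begin{remark}
Let $a_{12}=a_{21}=-a$ with $a\ge2$, and let $X=X(s_1s_2s_1)$. The three terms of $\ch\bb_w$ have dimensions $2$, $a+2$ and $\sum_{k=1}^a(ka-1)$, and $J=\{1\}$. So $\dim A_X=5+a^2(a+1)/2$.
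\end{remark}

\section{Main results in the affine case}

Let $H$ be a simple adjoint group of type $A$, $D$ or $E$. Denote its simply connected cover by $\widetilde H$, its Lie algebra by $\g_0$, a Cartan subalgebra by $\mathfrak h_0$, and the highest root by $\theta$. Let $G$ be the corresponding untwisted affine group. Its matrix is symmetric, and $R^+_\im=\{n\delta:n\ge1\}$.

The flag varieties of $G$ are the quotients of $\widetilde H(\C((t)))$ by the standard parahoric subgroups \cite[Chapter XIII]{Ku}. Let $\Gamma=\Aut\C[[t]]$ be the group of substitutions $t\mapsto c_1t+c_2t^2+\cdots$ with $c_1\ne0$. It preserves these subgroups and fixes the $T$-fixed points. So it acts on every Schubert variety.

\begin{theorem}\label{affine}
Let $w\in W^P$ and $X=X_P(w)$.
\begin{enumerate}
\item The group $A_X$ is generated by the images of $P_X$ and $\Gamma$.
\item For $n\ge1$, we have $\dim(\fa_X)_{n\delta}=\#\{j:\alpha_j+n\delta\in\Phi(w)\}$.
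\item The map $\phi_X$ is surjective if and only if $\alpha_j+\delta\notin\Phi(w)$ for some node $j$ of the affine diagram.
\end{enumerate}
\end{theorem}
\begin{proof}
For $n\ge1$ put $\mathfrak h_n=t^n\mathfrak h_0\oplus\C t^{n+1}\partial_t$. It acts on $X$ by vector fields of weight $n\delta$. The map $\xi\mapsto([e_j,\xi])_j$ gives the rows of a commutative diagram
\[
\begin{array}{ccc}
\mathfrak h_n&\longrightarrow&\bigoplus_j\g_{\alpha_j+n\delta}\\[2pt]
\downarrow&&\downarrow\\[2pt]
(\fa_X)_{n\delta}&\longrightarrow&\bigoplus_j(\fa_X)_{\alpha_j+n\delta}.
\end{array}
\]
The top row is bijective, because the affine simple roots form a basis of the dual of $\mathfrak h_0\oplus\C t\partial_t$. By Theorem \ref{vanish}(3) and (4), the bottom row is injective and the right map is surjective. So the bottom row is bijective and the left map is surjective. This gives (2), and together with Theorem \ref{main}(2) it gives (1).

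The top row maps $\g_{n\delta}=t^n\mathfrak h_0$ onto a hyperplane. All coefficients of its equation are nonzero, since $\delta$ involves every simple root. So $\g_{n\delta}$ maps onto $(\fa_X)_{n\delta}$ if and only if some $\g_{\alpha_j+n\delta}$ acts trivially on $X$. If $\g_{\alpha_j+\delta}$ acts trivially, then so does $\g_{\alpha_j+n\delta}=[t^{n-1}\mathfrak h_0,\g_{\alpha_j+\delta}]$ for every $n\ge1$. This proves (3).
\end{proof}

For a dominant coweight $\lambda$ of $H$, let $\Gr_{\le\lambda}$ be the closure of the $H(\C[[t]])$-orbit of $t^\lambda$ in the affine Grassmannian.

\begin{corollary}\label{grass}
Let $\lambda\ne0$, $m=\langle\theta,\lambda\rangle$ and $O_m=\C[t]/t^m$. Then
\[
\Aut^0(\Gr_{\le\lambda})\cong H(O_m)\rtimes\Aut(O_m).
\]
\end{corollary}
\begin{proof}
Each component of the affine Grassmannian is $\Gamma$-equivariantly a flag variety $G/P$, and $X=\Gr_{\le\lambda}$ is a Schubert variety in one of them. Its stabiliser in $\widetilde H(\C((t)))$ is the maximal parahoric subgroup $\widetilde H(\C[[t]])$. So $H(\C[[t]])\rtimes\Gamma$ maps onto $A_X$, by Theorem \ref{affine}.

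The $m$-th congruence subgroup is normal in $H(\C[[t]])$ and fixes $t^\lambda$, so it acts trivially on $X$. If $\gamma\in\Gamma$ is the identity modulo $t^m$, then $\gamma(gt^\lambda)=\gamma(g)t^\lambda=gt^\lambda$ in $X$ for all $g\in H(\C[[t]])$. So the action factors through $H(O_m)\rtimes\Aut(O_m)$.

Every nonzero ideal of $\g_0\otimes O_m$ contains $t^{m-1}\g_0$, and the vector field $t^{m-1}e_\theta$ does not vanish at $t^\lambda$. Hence $\g_0\otimes O_m$ embeds in $\fa_X$. An element $g\gamma$ acting trivially on $X$ therefore acts trivially on $\g_0\otimes O_m$. Then $\gamma$ is $O_m$-linear, so $\gamma=1$. Finally $g=1$, because $H$ is adjoint.
\end{proof}

\section{Main results in the non balanced case}

Lemmas \ref{embed} and \ref{log} hold for every $G$. So does the construction of the group $B_y$ with Lie algebra $\bb_y$ in the proof of Theorem \ref{main}. In type $B_2$, the additional vector field in the next proof is the section noticed in \cite[Remark 6.7]{Kan}.

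\begin{theorem}\label{converse}
Suppose that $a_{ij}=-1$ and $a_{ji}\le-2$. Then some element of $\Aut^0(X(s_js_is_j))$ does not extend to an automorphism of $G/B$.
\end{theorem}
\begin{proof}
Put $w=s_js_is_j$, $w'=s_is_js_i$ and $\mu=\alpha_i+\alpha_j$. Then $\langle\mu,\alpha_i^\vee\rangle=1$ and $\langle\mu,\alpha_j^\vee\rangle\le0$. The varieties $X(w)$ and $X(w')$ have the same boundary $Y=X(s_is_j)\cup X(s_js_i)$.

By Lemma \ref{log}(1), $\cT_w$ is built from $Q_j$, $D_jQ_i$ and $D_jD_iQ_j$. We have $\bD_iQ_j=\C_\mu$. Also $D_jQ_j=0$, because $\cL(Q_j)\cong\cO_{\PP^1}(-1)^{\oplus2}$ on $P_j/B$. So $D_jD_iQ_j=D_j\C_\mu$. All three pieces thus lie in degree zero, and each of the last two contains $\mu$ once. Hence $\dim(\bb_w)_\mu=2$.

The sections of $\cL(\g/\bb)$ on $X(w)$ which vanish on $Y$ form the module $H^0(\bD_w(\g/\bb))$. Since $\bD_j(\g/\bb)=Q_j$, this is $H^0(\bD_j\C_\mu)$, which does not have the weight $\mu$. So $(\bb_w)_\mu$ restricts injectively to vector fields on $Y$.

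Likewise $\cT_{w'}$ is built from $Q_i$, $D_iQ_j$ and $D_iD_jQ_i$. The only weight of $D_jQ_i$ in $\mu+\Z\alpha_i$ is $\mu$, and $D_i\C_\mu=0$. So only the second piece contains $\mu$, and $\dim(\bb_{w'})_\mu=1$.

Suppose that $g\in B_w$ extends to an automorphism $\tilde g$ of $G/B$. The fibres of $\pi:G/B\to G/P_i$ are the irreducible curves of degree zero for $\cO(\rho-\omega_i)$, and they are deformations of $X(s_i)$. Since $\tilde g$ preserves $X(s_i)$, it maps fibres to fibres. So it preserves $X(w')=\pi^{-1}\pi(X(s_is_j))$, together with all its Schubert subvarieties.

The automorphisms of $X(w')$ preserving all Schubert subvarieties act trivially on the Picard group. So they form an algebraic group, with identity component $B_{w'}$. If every $g\in B_w$ extended, the image of $B_w$ in $\Aut(Y)$ would therefore lie in the image of $B_{w'}$. Comparing the Lie algebras in weight $\mu$ gives $2\le1$, a contradiction.
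\end{proof}

\begin{corollary}\label{ade}
Let $G$ be any indecomposable symmetrizable Kac--Moody group. The map $\phi_X$ is surjective for every Schubert variety $X\subset G/B$ if and only if $G$ is of finite type $A$, $D$ or $E$.
\end{corollary}
\begin{proof}
Sufficiency is the result of \cite{Kan,NPS}, and it is contained in Theorem \ref{main}(2). For necessity, Theorem \ref{converse} allows us to assume that $G$ is balanced.

If $a_{ij},a_{ji}\le-2$, then $\alpha_i+\alpha_j$ has multiplicity two in $\bb_{s_is_js_i}$ by Theorem \ref{vanish}(2), but multiplicity one in $\g$. So all off-diagonal entries must be $0$ or $-1$.

Such a diagram is either of finite type or contains a full subdiagram of affine type $A$, $D$ or $E$. In the second case, choose $w$ in the Weyl group of this subdiagram such that $\Phi(w)$ contains all its roots $\alpha_j+\delta$. Then $X(w)$ is a Schubert variety of the affine group, and Theorem \ref{affine}(2) gives $\dim(\fa_{X(w)})_\delta=\dim\g_\delta+1$. So $\phi_{X(w)}$ is not surjective.
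\end{proof}

\begin{thebibliography}{99}
\bibitem{BK} A. Berenstein, D. Kazhdan, Geometric and unipotent crystals II: from unipotent bicrystals to crystal bases, Contemp. Math. {\bf 433} (2007), 13--88.
\bibitem{BZ} A. Berenstein, A. Zelevinsky, Tensor product multiplicities, canonical bases and totally positive varieties, Invent. Math. {\bf 143} (2001), 77--128.
\bibitem{BB} A. Bj\"orner, F. Brenti, Combinatorics of Coxeter groups, Springer, 2005.
\bibitem{BSU} M. Brion, P. Samuel, V. Uma, Lectures on the structure of algebraic groups and geometric applications, Hindustan Book Agency, 2013.
\bibitem{Dem} M. Demazure, Automorphismes et d\'eformations des vari\'et\'es de Borel, Invent. Math. {\bf 39} (1977), 179--186.
\bibitem{FF} B. Feigin, E. Frenkel, Kac--Moody groups and integrability of soliton equations, Invent. Math. {\bf 120} (1995), 379--408.
\bibitem{Ja} J. C. Jantzen, Representations of algebraic groups, second edition, Amer. Math. Soc., 2003.
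\bibitem{Kac} V. Kac, Infinite dimensional Lie algebras, third edition, Cambridge University Press, 1990.
\bibitem{vdK} W. van der Kallen, Longest weight vectors and excellent filtrations, Math. Z. {\bf 201} (1989), 19--31.
\bibitem{Kan} S. S. Kannan, On the automorphism group of a smooth Schubert variety, arXiv:1312.7066.
\bibitem{KS1} S. S. Kannan, P. Saha, Parabolic subgroups and automorphism groups of Schubert varieties, arXiv:1908.04768.
\bibitem{KS2} S. S. Kannan, P. Saha, Minimal parabolic subgroups and automorphism groups of Schubert varieties, J. Lie Theory {\bf 32} (2022), 1025--1052.
\bibitem{K1} M. Kashiwara, On crystal bases of the $q$-analogue of universal enveloping algebras, Duke Math. J. {\bf 63} (1991), 465--516.
\bibitem{K2} M. Kashiwara, The crystal base and Littelmann's refined Demazure character formula, Duke Math. J. {\bf 71} (1993), 839--858.
\bibitem{K3} M. Kashiwara, Similarity of crystal bases, Contemp. Math. {\bf 194} (1996), 177--186.
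\bibitem{Kav} K. Kaveh, Crystal bases and Newton--Okounkov bodies, Duke Math. J. {\bf 164} (2015), 2461--2506.
\bibitem{Ku} S. Kumar, Kac--Moody groups, their flag varieties and representation theory, Birkh\"auser, 2002.
\bibitem{La} R. Lazarsfeld, Positivity in algebraic geometry II, Springer, 2004.
\bibitem{Li} P. Littelmann, Contracting modules and standard monomial theory for symmetrizable Kac--Moody algebras, J. Amer. Math. Soc. {\bf 11} (1998), 551--567.
\bibitem{Mo} J. Morita, Root strings with three or four real roots in Kac--Moody root systems, T\^ohoku Math. J. {\bf 40} (1988), 645--650.
\bibitem{Na} T. Nakashima, Geometric crystals on Schubert varieties, J. Geom. Phys. {\bf 53} (2005), 197--225.
\bibitem{NZ} T. Nakashima, A. Zelevinsky, Polyhedral realizations of crystal bases for quantized Kac--Moody algebras, Adv. Math. {\bf 131} (1997), 253--278.
\bibitem{NPS} A. Nayek, A. J. Parameswaran, P. Saha, On automorphism group of a $G$-induced variety, arXiv:2302.09960.
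\bibitem{RS} E. Richmond, W. Slofstra, The isomorphism problem for Schubert varieties, arXiv:2103.08114.
\bibitem{Ri} C. M. Ringel, Representations of $K$-species and bimodules, J. Algebra {\bf 41} (1976), 269--302.
\bibitem{St} R. P. Stanley, Hilbert functions of graded algebras, Adv. Math. {\bf 28} (1978), 57--83.
\end{thebibliography}
\end{document}
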